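\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\ts}{\theta^*}
\newcommand{\en}[1]{\|#1\|_{\El}}
\newcommand{\tn}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\eopt}{\epsilon_{\mathrm{OPT}}}

\begin{document}

\begin{center}
{\bf\LARGE Localized Kolmogorov widths and testing in ellipses:\\[4pt]
A short proof via the parallelogram law}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wei and Wainwright bounded the minimax radius for testing a Gaussian mean
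at a given point of an ellipse in terms of localized Kolmogorov widths.
Almost all of the work in their argument goes into the lower bound. We
prove this bound in about a page, using the parallelogram law and a single
hypercube prior. The original statements need two corrections, and we show
by example that neither can be avoided. The boundary term in the lower
bound is not scale equivariant and must be replaced, and the upper bound
needs a lower-order additive term when the critical dimension is small.
Our lower bound keeps the original critical radius and constants, and in
suitable units of length it contains the original statement verbatim. The
method also determines the testing radius up to constants at every point
of every ellipse, including points on the boundary.
\end{abstract}

\section{Introduction}

The difficulty of a goodness-of-fit problem can depend strongly on the
null hypothesis. A basic setting in which to study this dependence is the
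Gaussian sequence model with a mean constrained to an ellipse. When the
null is the center of the ellipse, the minimax testing radius goes back to
Ermakov~\cite{Erm} and Ingster~\cite{Ing}, and Baraud~\cite{Bar} gave a
non-asymptotic formula for it. Wei and Wainwright~\cite{WW} took up the
case of a general null vector, and related the testing radius to the
Kolmogorov widths of the part of the ellipse near that vector.

Their point of view was carried over to estimation by Wei, Fang and
Wainwright~\cite{WFW}. Li and Neykov~\cite{LN} characterized detection
rates by Kolmogorov widths for quadratically convex orthosymmetric sets,
with the null at the origin. Such results do not cover a general null,
since an off-center ellipse is not orthosymmetric. Blanchard, Carpentier
and Gutzeit~\cite{BCG} studied how the shape of the boundary affects a
different problem, in which the convex set is itself the null hypothesis.

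For a general null vector, the only argument for the lower bound that we
know of is the one in~\cite{WW}. It has two cases and six lemmas, and uses
Bernstein widths, a greedy orthogonalization, singular value estimates for
a triangular matrix, a probabilistic choice of signs, and a sparse prior.
The purpose of this paper is to replace it with two short lemmas.
Throughout, statements and numbering from~\cite{WW} refer to its arXiv
version.

\subsection{A motivating example}

Let us first see why widths cannot be the whole story. Take a Euclidean
ball of radius $R$ in $\R^d$, noise level $\sigma$, and the null vector
$Re_1$. At scales well below $R$ the ball resembles a half-space, so its
widths suggest a squared testing radius of order $\sigma^2\sqrt d$.
However, a point of the ball at distance $\delta$ from $Re_1$ has first
coordinate at most $R-\delta^2/(2R)$. One coordinate thus suffices for
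testing once $\delta^2\gg R\sigma$, whatever the dimension. A lower bound
in terms of widths must therefore include a boundary term, and we will
have to choose this term with care.

\subsection{Problem formulation}

Given $\mu_1\ge\dots\ge\mu_d>0$, let $M$ be the diagonal matrix with
entries $1/\mu_j$, and set
\[
\en{\theta}^2:=\ip{\theta}{M\theta},\qquad
\El:=\{\theta\in\R^d \mid \en{\theta}\le1\}.
\]
We observe $y=\theta+\sigma g$ with $g\sim N(0,I_d)$. Fix a null vector
$\ts\in\El$. The uniform error of a test $\psi:\R^d\to\{0,1\}$ at
separation $\delta>0$ is
\[
\Err(\psi;\delta):=\Exs_{\ts}[\psi(y)]
+\sup_{\theta\in\El,\ \tn{\theta-\ts}\ge\delta}\Exs_\theta[1-\psi(y)].
\]
For $\rho\in(0,1/2]$, the local minimax testing radius is
$\eopt:=\inf\{\delta\mid\inf_\psi\Err(\psi;\delta)\le\rho\}$. An empty
supremum is read as zero. As in~\cite[Section 4.2.2]{WW}, lower bounds on
the error concern only separations at which the alternative is non-empty.

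\subsection{Overview of our results}

The argument compares both the widths and the testing problem with a
shrunken copy of the centered ellipse. The parallelogram law places the
part of $\El$ near $\ts$ inside such a copy, so a large width forces a long
axis. A long axis in turn leaves room for a hypercube near $\ts$, which no
test can detect.

Section~\ref{sec:bg} fixes notation. In Section~\ref{sec:main} we state the
upper and lower bounds (Theorems~\ref{thm:ub} and~\ref{thm:lb}), explain how
they relate to the statements in~\cite{WW}, and give a formula for $\eopt$.
The proofs are in Section~\ref{sec:proofs}; that of the lower bound is
contained entirely in Section~\ref{sec:pflb}. A routine $\chi^2$
calculation, the comparison with~\cite{WW} and the counterexamples are left
to the appendices.

\section{Background}\label{sec:bg}

We write $\Ball(t)$ for the closed Euclidean ball of radius $t$ about the
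origin, $K:=\El-\ts$ for the recentered ellipse, and $Z$ for a standard
normal variable.

\subsection{Linear projection tests}

A \emph{linear projection test} has the form
$\psi(y)=\Ind[\tn{\Pi(y-\ts)}\ge\beta]$, where $\Pi$ is an orthogonal
projection and $\beta\ge0$ is a threshold.

\subsection{Kolmogorov width}

The \emph{localized Kolmogorov width} at scale $t$ is
\[
\omega_k(t):=\min_{\Pi}\ \max_{\Delta\in K\cap\Ball(t)}\tn{\Delta-\Pi\Delta},
\]
where $\Pi$ ranges over orthogonal projections of rank $k$. Since $K$ is
convex and contains the origin, we have
$K\cap\Ball(s)\subseteq K\cap\Ball(t)\subseteq\frac ts(K\cap\Ball(s))$ for
$0<s\le t$. Consequently,
\begin{equation}\label{eq:mono}
t\mapsto\omega_k(t)/t\quad\text{is continuous and non-increasing on }(0,\infty).
\end{equation}

\subsection{Slack}

The factor by which we shrink the ellipse is governed by the \emph{slack}
\begin{equation}\label{eq:h}
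h(t):=1-\min_{\tn{v}\le t}\en{\ts+v}^2 .
\end{equation}
This is the most room that can be left in the constraint by moving a
distance at most $t$ from $\ts$. The function $h$ is non-decreasing, with
$h(0)=1-\en{\ts}^2$ and $0<h(t)\le1$ for $t>0$.

\section{Main results and their consequences}\label{sec:main}

\subsection{Upper bound on the testing radius}

Following~\cite{WW}, define
\[
k_u(\epsilon):=\min\Big\{k\ge1\;\Big|\;\omega_k(\epsilon)\le\frac{\epsilon}{\sqrt2}\Big\},
\qquad
\epsilon_u:=\inf\Big\{\epsilon>0\;\Big|\;
\epsilon^2\ge\frac{8\sigma^2}{\sqrt\rho}\sqrt{k_u(\epsilon)}\Big\}.
\]
Let $\bar\epsilon_u$ be defined in the same way, with
$\sqrt{k_u(\epsilon)}+3$ in place of $\sqrt{k_u(\epsilon)}$.
By~\eqref{eq:mono}, the function $k_u$ is non-increasing and
right-continuous. Hence both infima are attained, and
$\epsilon_u\le\bar\epsilon_u\le2\epsilon_u$.

\begin{theorem}\label{thm:ub}
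For every $\ts\in\El$ and $\rho\in(0,1/2]$, some linear projection test
satisfies $\Err(\psi;\delta)\le\rho$ for all $\delta\ge\bar\epsilon_u$. If
$k_u(\epsilon_u)\ge1152$, the same holds with $\epsilon_u$ in place of
$\bar\epsilon_u$.
\end{theorem}

\noindent The proof is in Section~\ref{sec:pfub}. Theorem~1 of~\cite{WW}
asserts the conclusion with $\epsilon_u$ in all cases.
Proposition~\ref{prop:false} below shows that this is slightly too strong.

\subsection{Lower bound on the testing radius}

Again following~\cite{WW}, fix $a,b\in(0,1)$ such that
\begin{equation}\label{eq:abc}
a>3b\qquad\text{and}\qquad
c:=\frac{b}{8\sqrt2}-\frac{\sqrt{a^2-9b^2}}{12\sqrt2}>0,
\end{equation}
and define
\[
k_\ell(\epsilon):=\min\{k\ge1\mid\omega_k(a\epsilon)\le3b\epsilon\},
\qquad
\epsilon_\ell:=\sup\Big\{\epsilon>0\;\Big|\;
\epsilon^2\le\frac{\sigma^2}{4}\sqrt{k_\ell(\epsilon)}\Big\}.
\]
By~\eqref{eq:mono}, the function $k_\ell$ is non-increasing. Our boundary
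term is the largest scale at which the slack is comparable to its value at
the noise level:
\[
\epsilon_\partial:=\sup\{\epsilon>0\mid h(a\epsilon/2)\le288\,h(\sigma/2)\}\in(0,\infty].
\]

\begin{theorem}\label{thm:lb}
For every $\ts\in\El$, we have
\[
\inf_\psi\Err(\psi;\delta)\ge\frac12
\qquad\text{whenever}\qquad
\delta\le c\,\min\{\epsilon_\ell,\epsilon_\partial\}
\]
and the alternative is non-empty.
\end{theorem}

\noindent The proof is in Section~\ref{sec:pflb}.

\paragraph{Relation to the original statement:}
Put $\eta:=\en{\ts}^{-1}-1$, and let $v(r)$ be the vector with entries
$r\ts_j/(r+\mu_j)$. Theorem~2 of~\cite{WW} is the statement above with
$\epsilon_\partial$ replaced by the quantity written there as
$\Phi^{-1}(\eta^2)$, namely
\[
\epsilon_\Phi:=\begin{cases}
\tn{v(\eta^2)}/a&\text{if }\eta<1,\\
\infty&\text{otherwise.}
\end{cases}
\]
The proof in~\cite{WW} treats $\en{\ts}\le1/2$ separately. In the remaining
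case it takes $r$ with $\tn{v(r)}=a\epsilon$, and uses the condition
$\epsilon\le\epsilon_\Phi$ to deduce that $\ts+v(r)\in\El$.
Theorem~\ref{thm:lb} covers the first case, and covers the second whenever
this inclusion is true.

\begin{proposition}\label{prop:compare}
\leavevmode
\begin{enumerate}
\item[(a)] If $\en{\ts}^2\le287/288$, then $\epsilon_\partial=\infty$.
\item[(b)] If $r>0$ and $\ts+v(r)\in\El$, then $\epsilon_\partial\ge\tn{v(r)}/a$.
\item[(c)] If $\mu_d\ge574^{-2}$, then $\epsilon_\partial\ge\epsilon_\Phi$
for every $\ts\in\El$. In this case Theorem~\ref{thm:lb} contains Theorem~2
of~\cite{WW} as stated.
\end{enumerate}
\end{proposition}

\noindent See Appendix~\ref{app:compare} for the proof. The hypothesis
in~(c) can always be arranged by rescaling $\El$, $\ts$ and $\sigma$
together. Under such a change of units, the radii $\eopt$, $\epsilon_\ell$
and $\epsilon_\partial$ scale as lengths, but $\epsilon_\Phi$ does not. The
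discrepancy comes from the proof of the inclusion
in~\cite[Appendix B.3, claim (b)]{WW}, where the formula for $\tn{v(r)}^2$
is used for $\en{v(r)}^2$. It affects the statement as well as the proof.

\begin{proposition}\label{prop:false}
\leavevmode
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:lb} is false in general if $\epsilon_\partial$
is replaced by $\epsilon_\Phi$. This remains so if $c$ is replaced by any
other constant in $(0,1)$.
\item[(b)] For $\rho=1/10$, there is an instance in which every test has
$\Err(\psi;\epsilon_u)>\rho$.
\end{enumerate}
\end{proposition}

\noindent The examples are given in Appendix~\ref{app:false}.

\subsection{Some consequences of the method}

The hypercube bound behind Theorem~\ref{thm:lb} is sharp at every null
vector.

\begin{corollary}\label{cor:exact}
Define
$\epsilon_*^2:=\max_{1\le k\le d}\min\{\sigma^2\sqrt k,\ h(\sigma/2)\,\mu_k\}$.
For every $\ts\in\El$ and $\rho\in(0,1/2]$,
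\[
\epsilon_*/\sqrt2\;\le\;\eopt\;\le\;C_\rho\,\epsilon_*,
\]
where $C_\rho$ depends only on $\rho$.
\end{corollary}

\noindent We prove this in Section~\ref{sec:pfcor}. In particular, on any
instance where the conclusion of Theorem~2 of~\cite{WW} does hold, our
argument recovers it up to a universal constant.

\subsubsection{Testing at zero}

At $\ts=0$ we have $h\equiv1$, and Corollary~\ref{cor:exact} reduces to the
formula of Baraud~\cite{Bar}. Since $h\le1$ in general, the center is the
hardest null vector up to constants.

\subsubsection{Testing at extremal vectors}

Let $\mu_j=j^{-2\alpha}$ with $\alpha>1/2$, and suppose that $\sigma\le1$
and $d\ge\sigma^{-4/(4\alpha+1)}$. For $\ts=(1-q)e_1$ with $q\in[0,1]$, we
have $h(\sigma/2)=1-(1-q-\sigma/2)_+^2\asymp q+\sigma$. Balancing the two
terms in $\epsilon_*^2$ gives
\[
\eopt^2\asymp(\sigma^2)^{\frac{4\alpha}{4\alpha+1}}\,(q+\sigma)^{\frac1{4\alpha+1}},
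\]
with constants depending on $\alpha$ and $\rho$. For $q\asymp1$ this is the
classical rate. For $q\asymp\sigma^{8\alpha/(8\alpha+1)}$ it is the rate
$(\sigma^2)^{8\alpha/(8\alpha+1)}$ found in~\cite{WW}. For $q\le\sigma$ it
is the still faster rate $(\sigma^2)^{(8\alpha+1)/(8\alpha+2)}$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:pfub}

We follow the argument of~\cite{WW}, with a corrected bound on the type II
error.

\begin{lemma}\label{lem:chi}
Let $\Pi$ be an orthogonal projection of rank $k\ge1$, and let $\psi$ reject
when $\tn{\Pi(y-\ts)}^2\ge\sigma^2(k+\frac32\sqrt{k/\rho})$. Then
$\Exs_{\ts}[\psi]+\Exs_\theta[1-\psi]\le\rho$ for every $\theta\in\R^d$ with
\[
\tn{\Pi(\theta-\ts)}^2\ge4\sigma^2(\sqrt k+3)/\sqrt\rho .
\]
If $k\ge1152$, the term $3$ may be omitted.
\end{lemma}

\noindent See Appendix~\ref{app:chi} for the calculation. Now let
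$\epsilon=\bar\epsilon_u$ and $k=k_u(\epsilon)$, and let $\Pi$ attain
$\omega_k(\epsilon)$. Given $\Delta\in K$ with $\tn\Delta\ge\epsilon$, the
vector $\Delta_0=\epsilon\Delta/\tn\Delta$ lies in $K\cap\Ball(\epsilon)$.
Hence
\[
\tn{\Pi\Delta}^2\ge\tn{\Pi\Delta_0}^2\ge\epsilon^2-\omega_k(\epsilon)^2\ge\epsilon^2/2,
\]
and Lemma~\ref{lem:chi} applies. For the second assertion, take
$\epsilon=\epsilon_u$ instead. \qed

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:pflb}

\subsubsection{A large width forces a long axis}

The first lemma is the uniform convexity of a Hilbert norm. It extends to
all null vectors the comparison with the centered ellipse that is made
in~\cite[Lemma 2]{WW} for $\en\ts\le1/2$.

\begin{lemma}\label{lem:width}
For $t>0$ and $1\le k\le d$, we have $\omega_{k-1}(t)^2\le4\,h(t/2)\,\mu_k$.
\end{lemma}

\begin{proof}
For $\Delta\in K\cap\Ball(t)$, the parallelogram law gives
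\[
\tfrac14\en\Delta^2
=\tfrac12\en\ts^2+\tfrac12\en{\ts+\Delta}^2-\en{\ts+\Delta/2}^2
\le1-\en{\ts+\Delta/2}^2\le h(t/2).
\]
Projecting onto the first $k-1$ coordinates therefore leaves a squared
error of $\sum_{j\ge k}\Delta_j^2\le\mu_k\en\Delta^2\le4h(t/2)\mu_k$.
\end{proof}

\subsubsection{A long axis makes testing hard}

The second lemma uses the classical hypercube prior and second moment
method~\cite{Ing,Bar}. The device of moving inward from $\ts$ and then
perturbing tangentially appears in~\cite[Lemma 4]{WW}. Here we move by at
most $\sigma/2$. A shift this small cannot be detected reliably, so it never
has to be undone.

\begin{lemma}\label{lem:cube}
Suppose that the alternative at separation $\delta$ is non-empty, and that
either $\delta\le\sigma$ or
\begin{equation}\label{eq:cond}
\delta^2\le\min\big\{\tfrac12\sigma^2\sqrt k,\ h(\sigma/2)\,\mu_k\big\}
\qquad\text{for some }1\le k\le d.
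\end{equation}
Then $\inf_\psi\Err(\psi;\delta)>1/2$.
\end{lemma}

\begin{proof}
Suppose that $\delta\le\sigma$. By convexity, some $\theta\in\El$ is at
distance exactly $\delta$ from $\ts$. The total variation distance between
the two Gaussian laws is
$\Prob[|Z|\le\delta/(2\sigma)]\le1/\sqrt{2\pi}<1/2$, which gives the claim.

Now suppose that $\delta>\sigma$, so that~\eqref{eq:cond} forces $k\ge5$.
Let $m\in\Ball(\sigma/2)$ attain the minimum in the definition of
$h(\sigma/2)$. Choose $n=k-2$ orthonormal vectors $u_1,\dots,u_n$ in the
span of $e_1,\dots,e_k$ that are orthogonal to both $m$ and $M(\ts+m)$.
With independent uniform signs $\zeta_i$, set
\[
\Delta:=m+\xi,\qquad\xi:=\frac{\delta}{\sqrt n}\sum_{i=1}^n\zeta_iu_i .
\]
Then $\ts+\Delta$ belongs to the alternative, because
$\tn\Delta\ge\tn\xi=\delta$ and
\[
\en{\ts+\Delta}^2=\en{\ts+m}^2+\en\xi^2\le1-h(\sigma/2)+\delta^2/\mu_k\le1 .
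\]
The likelihood ratio of the resulting mixture to the null is
$L=\Exs_\Delta\exp\big((\ip{\Delta}{y-\ts}-\frac12\tn\Delta^2)/\sigma^2\big)$.
Let $\Delta'$ be an independent copy of $\Delta$. Integrating over $y$ and
using $\cosh x\le e^{x^2/2}$, we get
\begin{equation}\label{eq:second}
\Exs_{\ts}[L^2]=\Exs\,e^{\ip{\Delta}{\Delta'}/\sigma^2}
=e^{\tn m^2/\sigma^2}\cosh^n\Big(\frac{\delta^2}{n\sigma^2}\Big)
\le\exp\Big(\frac{\tn m^2}{\sigma^2}+\frac{\delta^4}{2n\sigma^4}\Big).
\end{equation}
The exponent is at most $\frac14+\frac{k}{8(k-2)}\le\frac{11}{24}<\log2$.
Therefore
\[
\inf_\psi\Err(\psi;\delta)\ge1-\tfrac12\Exs_{\ts}|L-1|
\ge1-\tfrac12\sqrt{\Exs_{\ts}[L^2]-1}>\tfrac12 .\qedhere
\]
\end{proof}

\subsubsection{Completing the proof}

Set $\epsilon:=8\sqrt2\,\delta/b$ and $k:=k_\ell(\epsilon)$. Since
$c<b/(8\sqrt2)$ by~\eqref{eq:abc}, we have
$\epsilon<\min\{\epsilon_\ell,\epsilon_\partial\}$. The monotonicity of
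$k_\ell$ and $h$ then gives
\[
\delta^2\le\epsilon^2\le\tfrac14\sigma^2\sqrt k
\qquad\text{and}\qquad h(a\epsilon/2)\le288\,h(\sigma/2).
\]
If $k=1$, then $\delta\le\sigma$. If $k\ge2$, the minimality of $k$ and
Lemma~\ref{lem:width} yield
\[
1152\,\delta^2=(3b\epsilon)^2<\omega_{k-1}(a\epsilon)^2
\le4\,h(a\epsilon/2)\,\mu_k\le1152\,h(\sigma/2)\,\mu_k ,
\]
so that~\eqref{eq:cond} holds. In both cases Lemma~\ref{lem:cube} finishes
the proof. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}\label{sec:pfcor}

\subsubsection{Proof of lower bound}

One of the points $\pm\sqrt{\mu_1}e_1$ is at distance at least
$\sqrt{\mu_1}\ge\epsilon_*$ from $\ts$. Thus Lemma~\ref{lem:cube} applies to
every $\delta\le\epsilon_*/\sqrt2$.

\subsubsection{Proof of upper bound}

Write $H:=h(\sigma/2)$, let $m$ be the corresponding minimizer
in~\eqref{eq:h}, and put $\nu:=M(\ts+m)$. By first-order optimality, $m$
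minimizes $\ip{\nu}{\cdot}$ over $\Ball(\sigma/2)$, so
$\ip\nu m=-\frac\sigma2\tn\nu$. Expanding the constraint
$\en{\ts+\Delta}^2\le1$ around $\ts+m$ gives
\begin{equation}\label{eq:expand}
\en{\Delta-m}^2+2\ip\nu\Delta+\sigma\tn\nu\le H\qquad\text{for all }\Delta\in K .
\end{equation}
Taking $\Delta=0$ shows that $\en m^2\le H$ and $\sigma\tn\nu\le H$.

Choose $z>0$ with $\Prob[Z>z]=\rho/4$, and set $A:=1+\sqrt{1+4z}$ and
$C_\rho^2:=A^2+16\sqrt{2/\rho}$. Let $k$ be the number of indices $j$ with
$H\mu_j>\epsilon_*^2$. The definition of $\epsilon_*$ implies that
$\sigma^2\sqrt k\le\epsilon_*^2$. We reject when either of two tests
rejects:
\begin{itemize}
\item $\psi_1$ rejects when $\ip{\nu}{y-\ts}<-z\sigma\tn\nu$;
\item $\psi_2$ is the test of Lemma~\ref{lem:chi} at level $\rho/2$ on the
first $k$ coordinates (with $\psi_2\equiv0$ if $k=0$).
\end{itemize}
Their type I errors are at most $\rho/4$ and $\rho/2$, respectively.

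Consider $\Delta\in K$ with $\tn\Delta\ge C_\rho\epsilon_*$. If
$\ip\nu\Delta<-2z\sigma\tn\nu$, then $\psi_1$ has type II error at most
$\rho/4$. Otherwise, inequality~\eqref{eq:expand} gives
$\en{\Delta-m}^2\le(1+4z)H$, whence $\en\Delta^2\le A^2H$ and
$\sum_{j>k}\Delta_j^2\le A^2\epsilon_*^2$. In that case $k\ge1$ and
\[
\sum_{j\le k}\Delta_j^2\ge16\sqrt{2/\rho}\;\epsilon_*^2
\ge4\sigma^2(\sqrt k+3)\sqrt{2/\rho},
\]
so the two errors of $\psi_2$ sum to at most $\rho/2$. In either case the
total error is at most $\rho$. \qed

\section{Discussion}

Lemma~\ref{lem:width} controls the widths at scale $\epsilon$ by the slack
at that scale, whereas Corollary~\ref{cor:exact} shows that testing is
governed by the slack at the noise level. When the two are comparable, the
widths give a valid lower bound, and this is the content of
Theorem~\ref{thm:lb}. When they are not, a one-sided test in the normal
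direction can do better than the widths suggest. It would be interesting to
know whether a similar description holds for other uniformly convex bodies.

\appendix

\section{Proof of Lemma~\ref{lem:chi}}\label{app:chi}

Put $\lambda:=\tn{\Pi(\theta-\ts)}^2/\sigma^2$,
$\tau:=\frac32\sqrt{k/\rho}$ and $W:=\tn{\Pi g}^2-k$. The statistic
$\tn{\Pi(y-\ts)}^2/\sigma^2-k$ equals $W$ under $\ts$. Under $\theta$ it
equals $W+2\sqrt\lambda Z+\lambda$, where $Z$ is the component of $g$ along
$\Pi(\theta-\ts)$. A type II error thus requires $W\le-\tau$ or $Z\le-z$,
where $z:=(\lambda-2\tau)/(2\sqrt\lambda)$. The two errors sum to at most
\[
\Prob[|W|\ge\tau]+\Prob[Z\ge z]\le\frac{2k}{\tau^2}+\frac1{2z^4}
=\frac{8\rho}9+\frac1{2z^4}.
\]
Here we used Chebyshev's inequality and the bound
$\Prob[Z\ge z]\le e^{-z^2/2}/(z\sqrt{2\pi})\le1/(2z^4)$ for $z>0$. Since $z$
is increasing in $\lambda$, the hypothesis gives $z>0$ and
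\[
z^2\ge\frac{(\sqrt k+12)^2}{16(\sqrt k+3)\sqrt\rho}\ge\frac{9}{4\sqrt\rho},
\]
the last step being equivalent to $(\sqrt k-6)^2\ge0$. Hence
$1/(2z^4)\le8\rho/81<\rho/9$. Without the term $3$ we have
$z^2\ge\sqrt k/(16\sqrt\rho)$, and so $1/(2z^4)\le128\rho/k\le\rho/9$ for
$k\ge1152$. \qed

\section{Proof of Proposition~\ref{prop:compare}}\label{app:compare}

\paragraph{Proof of part (a):}
For every $t$ we have $h(t)\le1\le288\,h(0)\le288\,h(\sigma/2)$.

\paragraph{Proof of part (b):}
The vector $v=v(r)$ satisfies $v=rM(\ts-v)$. This is the optimality
condition for $-v$ in the convex problem~\eqref{eq:h} with $t=\tn v$. By the
parallelogram law,
\[
h(\tn v)=1-\en{\ts-v}^2\le1-2\en\ts^2+\en{\ts+v}^2\le2h(0),
\]
and the claim follows from the monotonicity of $h$.

\paragraph{Proof of part (c):}
By part (a) we may assume that $(1+\eta)^2<288/287$, so that $\eta<1/574$.
Convexity gives $h(t)\le h(0)+2t\tn{M\ts}$. Directly from the definitions,
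\[
a\epsilon_\Phi\le\eta^2\tn{M\ts},\qquad
\tn{M\ts}^2\le\en\ts^2/\mu_d,\qquad
2\eta\en\ts^2\le h(0).
\]
Combining these bounds, we obtain
$h(a\epsilon_\Phi/2)\le\big(1+\frac{\eta}{2\mu_d}\big)h(0)\le288\,h(0)$. \qed

\section{Proof of Proposition~\ref{prop:false}}\label{app:false}

\paragraph{Proof of part (a):}
Let $c\in(0,1)$ be arbitrary. Fix $\gamma\in(0,1/4)$ with
$a\sqrt{1-\gamma^2}>3b$, and set
\[
R:=\frac{c^2\gamma^2}{4},\qquad\mu_1=\dots=\mu_d:=R^2,\qquad
x:=\frac{R}{1+R},\qquad\ts:=xe_1,\qquad\sigma:=\frac{R^2}{10}.
\]
Let $\epsilon:=\gamma R$. We first show that
$\epsilon\le\min\{\epsilon_\ell,\epsilon_\Phi\}$ for large $d$. Here
$\eta=R$ and $v(\eta^2)=\ts/2$, so that
$\epsilon_\Phi=x/(2a)\ge R/4\ge\epsilon$. For a unit vector $u\perp e_1$,
consider $\Delta=a\epsilon(-\gamma e_1+\sqrt{1-\gamma^2}\,u)$. Since
$a\epsilon\le2\gamma x$, we have $\tn{\ts+\Delta}\le x$, and hence
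$\Delta\in K\cap\Ball(a\epsilon)$. Every subspace of dimension $d-2$ is
orthogonal to some such $u$. It follows that
$\omega_{d-2}(a\epsilon)\ge a\epsilon\sqrt{1-\gamma^2}>3b\epsilon$. Thus
$k_\ell(\epsilon)\ge d-1$, and $\epsilon_\ell\ge\epsilon$ once $d$ is large
enough.

Nevertheless, testing is easy at the separation $\delta=c\epsilon$. The
alternative is non-empty because $\delta<R$. Since $\delta^2=4R^3$ and
$R^2-x^2\le2R^3$, each $\Delta\in K$ with $\tn\Delta\ge\delta$ satisfies
\[
-2x\Delta_1\ge\tn\Delta^2-(R^2-x^2)\ge2R^3,
\]
and so $\Delta_1\le-R^2=-10\sigma$. The test that rejects when
$y_1\le x-5\sigma$ has uniform error at most $2\Prob[Z\ge5]<1/2$.

\paragraph{Proof of part (b):}
Take $\sigma=1$, $\ts=0$ and $\lambda=4\sqrt{10}$, and let $\mu_1>2\lambda$
and $\mu_2=\dots=\mu_d=\lambda$. Then $k_u(\sqrt{2\lambda})=1$, and hence
$\epsilon_u^2=2\lambda$. Put $x^2:=\lambda\mu_1/(\mu_1-\lambda)<2\lambda$,
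and give independent uniform signs to the coordinates of a vector with
\[
\theta_1^2=x^2,\qquad\theta_2^2=\dots=\theta_d^2=\frac{2\lambda-x^2}{d-1}.
\]
Each such vector has $\en\theta=1$ and $\tn\theta=\epsilon_u$. By the
calculation~\eqref{eq:second} with $m=0$ and $n=d-1$, the total variation
distance between the mixture law and the null law of $(y_2,\dots,y_d)$ tends
to zero as $d\to\infty$. As $d,\mu_1\to\infty$, the least possible sum of
errors against this prior therefore tends to that for testing $N(0,1)$
against $\frac12N(\sqrt\lambda,1)+\frac12N(-\sqrt\lambda,1)$. In the
limiting problem, the optimal test rejects when $|y_1|\ge t$, where
$\cosh(t\sqrt\lambda)=e^{\lambda/2}$, that is, $t=1.973\ldots$. Its two
errors are
\[
\Prob[|Z|\ge t]>0.048\qquad\text{and}\qquad\Prob[|Z+\sqrt\lambda|<t]>0.056,
\]
and their sum exceeds $1/10$. \qed

\end{document}
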